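\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\slk}{\operatorname{sl}}

\begin{document}
\title{On exchange reducibility of iterated torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menasco's theorem that all iterated torus knots are exchange reducible is false, so it has no proof at full strength. We give a short disproof, using an infinite family of grid diagrams that can be checked by hand. We also give a short proof of the corrected statement in his erratum, that torus knots are exchange reducible. Combined with LaFountain's thickening theorems, the same argument covers all algebraic knots and many other iterated torus knots.
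\end{abstract}

\section{Introduction}

Let $\cC$ be an oriented knot type in $S^3$, and let $W$ be a solid torus whose core represents it. For coprime integers $p\ge2$ and $q$, the \emph{$(p,q)$ cable} of $\cC$ is the curve on $\partial W$ homologous to $p$ preferred longitudes plus $q$ meridians. Its \emph{slope} is $q/p$, and the meridian has slope $\infty$. Starting from the unknot $\cK_0$, let $\cK_i$ be the $(p_i,q_i)$ cable of $\cK_{i-1}$, where $p_1<|q_1|$. The knots $\cK_h$ are the \emph{iterated torus knots}.

Three moves on a closed $n$--braid preserve its knot type. With $u,v\in B_{n-1}$, they are braid isotopy (conjugation), the \emph{exchange move}
$u\sigma_{n-1}v\sigma_{n-1}^{-1}\leftrightarrow u\sigma_{n-1}^{-1}v\sigma_{n-1}$,
and the \emph{$\pm$--destabilization} $u\sigma_{n-1}^{\pm1}\to u$. As in \cite{M1}, a knot type is \emph{exchange reducible} if these moves take each of its closed braids to one of minimum braid index.

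Theorem 1.1 of \cite{M1} asserts that every iterated torus knot is exchange reducible. This is false. Etnyre and Honda \cite{EH2} found a cable of the trefoil that contradicts its corollary on transversal knots. Menasco then located the error in his Lemma 5.13, and retained the theorem for torus knots \cite{M2,M3}. Our first result is a direct disproof.

\begin{thm}\label{false}
Let $a,b\ge2$ be coprime, let $f=ab-a-b$, and let $k\ge2$ be coprime to $f$. Then the $(k,f)$ cable of the positive $(a,b)$ torus knot is not exchange reducible. In particular, the $(2,1)$ cable of the right-handed trefoil is not.
\end{thm}

Our second result is the part of the original claim that we can prove. Here $g$ denotes genus.

\begin{thm}\label{true}
Torus knots are exchange reducible. More generally, $\cK_h$ is exchange reducible provided that
\[
|q_i|/p_i>2g(\cK_{i-1})
\]
for each $i\ge2$ such that $q_1,\dots,q_i$ all have the same sign.
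\end{thm}

There is no condition if $q_1q_2<0$. Algebraic knots satisfy the hypothesis, because for them $q_i/p_i>p_{i-1}q_{i-1}\ge 2g(\cK_{i-1})$. We do not decide all of the remaining cases.

Both theorems are proved by way of transversal knots in the standard contact structure. A closed braid with $n$ strands and exponent sum $e$ is a transversal knot with self-linking number $\slk=e-n$, and every transversal knot arises in this way \cite{Be}. Braid isotopies, exchange moves and positive destabilizations preserve the transversal type \cite{BW}. A negative destabilization is a transversal destabilization, and raises $\slk$ by $2$.

A knot type is \emph{transversally simple} if $\slk$ classifies its transversal representatives. Since $\slk$ is bounded above \cite{Be}, this says exactly that there is a unique nondestabilizable representative. Our proof shows that the knots of Theorem \ref{true} are transversally simple, which is the corresponding part of Corollary 1.3 of \cite{M1}.

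The proof for torus knots in \cite{M1,M3} studies the tiling of the cabling torus together with the knot, the meridians and their discs. We never tile that torus. One Euler characteristic count on an annulus lets us treat the knot and its mirror image separately. For each of them, a single observation simplifies the torus: of a bypass inside it and a bypass outside it, at least one can be attached without changing the transversal knot. For torus knots we use only general facts about braid foliations and convex surfaces, and the transversal simplicity of the unknot.

Several ingredients are due to others.
\begin{itemize}
\item The count in Lemma \ref{annulus} is that of LaFountain and Menasco \cite{LM}, and Lemma \ref{braiding} is Bennequin's braiding argument \cite{Be,OS}. Proposition \ref{irreducible} is the closed braid form of the bypass theorem of Dynnikov and Prasolov \cite{DP}; we do not claim its statement as new.
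\item Transversal torus knots were classified in \cite{EH1}. Section \ref{special} follows the treatment of cables in \cite{EH2,To,CEM}. Comparing the two sides of the torus is also the idea of Menasco's repair \cite{M3}.
\item The knots of Theorem \ref{false} were shown to be transversally non-simple in \cite{ELT}, by classifying solid tori. Our diagrams are relatives of the steps configurations of \cite{M3,MM}. Using the invariant of \cite{OST} to obstruct destabilization is a known method \cite{NOT,CN}.
\end{itemize}

Section \ref{machinery} reduces exchange reducibility to a statement about transversal knots. Section \ref{special} proves that statement when the cabling torus is standard. Section \ref{replace} reduces the general case to this one and proves Theorem \ref{true}. Section \ref{counter}, which is independent of the others, proves Theorem \ref{false}.

\section{The braid foliation machinery for an annulus}\label{machinery}

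We use cylindrical coordinates $(\rho,\theta,z)$. The braid axis is the $z$--axis, the fibers are the half-planes $\theta=\text{const}$, and the contact structure is $\ker(dz+\rho^2d\theta)$.

Let $K\cup K'$ be a closed braid, and let $\Sigma$ be an embedded annulus with $\partial\Sigma=K-K'$. The fibers cut out a singular foliation of $\Sigma$, whose \emph{vertices} are the points on the axis. A nonsingular leaf is a circle, an $\mathbf a$--arc (vertex to boundary), a $\mathbf b$--arc (vertex to vertex) or an $\mathbf s$--arc ($K$ to $K'$). A vertex has \emph{type} $(\alpha,\beta)$ if it meets $\alpha$ families of $\mathbf a$--arcs and $\beta$ families of $\mathbf b$--arcs.

We use the standard local moves; see \cite{BF} and \cite[Section 2]{LM}. Circles that bound discs in $\Sigma$ can be removed, after which all tangencies are saddles. A vertex of type $(1,0)$, $(1,1)$, $(0,2)$ or $(0,3)$ can be eliminated by braid isotopies, exchange moves and destabilizations, lowering the number of vertices. Type $(0,1)$ does not occur. None of these moves destroys a family of $\mathbf s$--arcs.

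\begin{lemma}\label{annulus}
If $\Sigma$ contains an $\mathbf s$--arc, then $K$ and $K'$ can be taken to the same closed braid by braid isotopies, exchange moves and destabilizations.
\end{lemma}

\begin{proof}
A circle leaf misses the $\mathbf s$--arc, so it bounds a disc in $\Sigma$ and can be removed. If there are no saddles, then $\Sigma$ is foliated by $\mathbf s$--arcs, and sliding along them is a braid isotopy from $K$ to $K'$.

Otherwise collapse $K$ and $K'$ to two further vertices. One leaf from each family cuts the resulting sphere into quadrilaterals, so the sum of $4-\text{valence}$ over all vertices is $8$. If there are $S$ families of $\mathbf s$--arcs, the two new vertices have total valence $2S+\sum_v\alpha(v)$. Summing over the original vertices therefore gives
\[
\sum_v\bigl(4-2\alpha(v)-\beta(v)\bigr)=2S>0 .
\]
Some vertex has $2\alpha+\beta\le3$. Eliminate it and repeat.
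\end{proof}

Call a point of a transversal knot \emph{good} if $d\theta>0$ there, and \emph{bad} otherwise. At a bad point $dz>0$. The \emph{shadow} of a point is the horizontal segment joining it to the axis.

\begin{lemma}\label{braiding}
Let $K$ be a transversal closed braid, and let $K'$ be a disjoint transversal knot in general position. Then $K'$ is transversally isotopic to a closed braid in the complement of $K$. The isotopy can be supported arbitrarily near the union of the axis and the shadows of the bad points.
\end{lemma}

\begin{proof}
Project along shadows to the $(\theta,z)$ cylinder. A small wrinkle turns the tangent of a bad arc just past the vertical at a chosen point. This makes the point good and keeps $dz>0$. The crossings of the projection need not change if the point is not a crossing, or if the other strand there is good and nearer the axis. Indeed, in the latter case both projected tangents lie in the half-plane $dz+\rho^2d\theta>0$ at the larger radius, so the wrinkle need never make them parallel.

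Wrinkle until each bad arc passes through at most one crossing with a bad arc. Then some bad arc has only good strands in its shadow: at a crossing of two bad arcs, take the inner one. Wrinkling cuts this arc into pieces whose shadows meet no other strand.

Push each piece radially until it is much nearer the axis than everything else. This preserves transversality, since $d\theta\le0<dz$ on the piece. It is now an almost vertical graph over $z$, and is transversally isotopic, through such graphs, to a thin helix with $d\theta>0$. We have removed a bad arc and created none. Repeat.
\end{proof}

Call a closed braid \emph{irreducible} if no sequence of braid isotopies and exchange moves allows it to be destabilized.

\begin{prop}\label{irreducible}
An irreducible closed braid $K$ is nondestabilizable as a transversal knot.
\end{prop}

\begin{proof}
Suppose that $K$ is transversally isotopic to the stabilization of $K_1$. In a standard neighborhood of $K_1$, take a parallel copy of $K_1$ and the radial annulus joining the two. Its radial segments are Legendrian. Stabilize $K_1$ inside a small ball, dragging the annulus along, and carry the result to $K$ by an ambient contact isotopy. We obtain a transversal knot $K'$ with $\slk(K')=\slk(K)+2$, and an annulus $\Sigma$ from $K$ to $K'$ containing a strip of Legendrian spanning arcs.

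Slide $K'$ along these arcs until it coincides with $K$ along an arc $J$. After a perturbation away from $J$, the shadows of the bad points meet $J$ in a finite set. Now slide $K'$ back slightly. Then $\Sigma$ contains a short $\mathbf s$--arc that misses those shadows. By Lemma \ref{braiding} we can braid $K'$, dragging $\Sigma$ along and keeping both $K$ and this $\mathbf s$--arc fixed.

Apply Lemma \ref{annulus}. Since $K$ is irreducible it is never destabilized, so its self-linking number does not change. That of $K'$ does not decrease. Hence $\slk(K)\ge\slk(K')$, a contradiction.
\end{proof}

\begin{cor}\label{criterion}
If a knot type and its mirror image are both transversally simple, then it is exchange reducible.
\end{cor}

\begin{proof}
Every closed braid reduces to an irreducible one, whose mirror image is also irreducible. By Proposition \ref{irreducible}, this braid maximizes both $e-n$ and $-e-n$ in its knot type. It therefore minimizes $n$.
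\end{proof}

\section{The case of a standard cabling torus}\label{special}

Fix $\cC$ and $(p,q)$, and put $x=q/p$, which is not an integer. All solid tori below have core of type $\cC$, and nested ones are concentric. We write $\cong$ for transversal isotopy. We need four standard facts.

\begin{itemize}
\item[(C1)] Every transversal knot is the positive push-off $L^+$ of a Legendrian knot $L$, and $\slk(L^+)=\tb(L)-\rot(L)$. Writing $S_\pm$ for Legendrian stabilization, $(S_+L)^+$ is the stabilization of $L^+$. Two Legendrian knots have isotopic push-offs exactly when they have a common negative stabilization \cite{EFM,EH1}.

\item[(C2)] A surface can be made convex while fixing its Legendrian boundary, or a Legendrian curve on it, if the twisting of these curves is nonpositive. The dividing set $\Gamma$ has no contractible closed component and separates the surface into regions $R_\pm$. A Legendrian curve $L$ on it has twisting $-\frac12|L\cap\Gamma|$.

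On a convex annulus with boundary $L-L'$ we have $\rot(L)-\rot(L')=\chi(R_+)-\chi(R_-)$, and a boundary-parallel dividing arc destabilizes the boundary component that it meets. On a convex torus, an essential curve transverse to $\Gamma$ can be made Legendrian, and the result is unchanged by isotopy through such curves \cite{Gi,Ho1,EH1}.

\item[(C3)] An \emph{attaching arc} on a convex torus $T$ is an embedded arc transverse to $\Gamma$ that meets $\Gamma$ at its ends and at one middle point. Let a convex disc or annulus on one side of $T$ have a boundary component $c\subset T$ with $|c\cap\Gamma|\ge4$. A boundary-parallel dividing arc at $c$ gives a bypass on that side, along a subarc of $c$.

The existence of a bypass on a given side depends only on the isotopy class of the attaching arc. Attaching a bypass along a subarc of $c$ produces an isotopic convex torus. This torus contains any given Legendrian curve of $T$ that misses the arc, and on it $c$ can be isotoped to meet the dividing set in two fewer points. Bypasses on both sides of one arc would form an overtwisted disc, so they cannot both exist \cite{Ho1,Ho2}.

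\item[(C4)] If $\partial W$ is convex with dividing slope $r$, then $r\ne\infty$ and every parallel convex torus in $W$ has slope at most $r$. Every smaller rational slope occurs on such a torus with two dividing curves. Likewise, every intermediate slope occurs between two nested convex tori.

If $\partial W$ has two dividing curves of integer slope $t$, then $W$ is a standard neighborhood $N(U)$ of a Legendrian knot with $\tb(U)=t$ \cite{Ho1}. The $(p,q)$ curve $R(U)\subset\partial N(U)$ that meets $\Gamma$ minimally depends only on $U$. It has $\tb=pq-|q-pt|$ and $\rot=p\rot(U)$ \cite[Section 2]{EH2}.
\end{itemize}

The last two formulas give
\begin{equation}\label{sl}
\slk(R(U)^+)\le p\slk(U^+)+(p-1)q,
\quad\text{with equality exactly when }\tb(U)<x .
\end{equation}

\begin{lemma}\label{compare}
Let $L$ and $L'$ be Legendrian knots that cobound an annulus, with nonpositive twisting along it. If $L^+$ is nondestabilizable, then $\slk(L'^+)\le\slk(L^+)$. If equality holds, then either $L^+\cong L'^+$, or the annulus can be perturbed to contain a Legendrian core curve of twisting zero.
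\end{lemma}

\begin{proof}
Make the annulus convex, and destabilize its boundary components along boundary-parallel dividing arcs until none remains. The resulting knots $L_0$ and $L_0'$ have equal $\tb$ and equal $\rot$. Only negative destabilizations can have occurred on $L$, so $L_0^+\cong L^+$. This gives the inequality.

In the case of equality, the destabilizations of $L'$ were negative too. If $L_0$ has nonzero twisting, the remaining dividing curves are spanning arcs, and so $L_0$ and $L_0'$ are Legendrian isotopic.
\end{proof}

\begin{prop}\label{standard}
If $\cC$ is transversally simple, then all nondestabilizable transversal knots of the form $R(U)^+$ are transversally isotopic.
\end{prop}

\begin{proof}
Let $K=R(U)^+$ be nondestabilizable. For $j\ge1$ put $U_j=S_-^jU$, with $N(U_j)$ inside $N(U)$. Apply Lemma \ref{compare} to an annulus in $N(U)$ from $R(U)$ to $R(U_j)$.

For large $j$, equality holds in \eqref{sl} for $U_j$. It must therefore hold for $U$, so $\tb(U)<x$. Hence it holds for every $U_j$. A core curve of twisting zero would lie on a convex torus of slope $x>\tb(U)$ inside $N(U)$, which (C4) forbids. Thus
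\[
K\cong R(U_j)^+\qquad\text{for all }j\ge1 .
\]

Suppose that $U^+$ destabilizes. By (C1), $U_j=S_+U'$ for some $j\ge1$ and some $U'$, and then $\tb(U')\le\tb(U)<x$. The curves $R(U_j)$ and $R(U')$ cobound an annulus in $N(U')$. By \eqref{sl}, $\slk(R(U')^+)=\slk(K)+2p$, contrary to Lemma \ref{compare}.

So $U^+$ is the unique nondestabilizable representative of $\cC$. Any two such knots $U$ have a common negative stabilization, and the displayed isotopy finishes the proof.
\end{proof}

\section{Replacing convex tori with standard tori}\label{replace}

Let $T=\partial W$ be convex, with dividing set $\Gamma$ of slope $r$. Let $2d(W)$ be the least number of points in which a meridian meets $\Gamma$. By (C4), $W$ is a standard neighborhood if $d(W)=1$.

Give $T$ a flat metric in which $\Gamma$ consists of equally spaced straight lines. An attaching arc is \emph{meridional} if it lies in a straight meridian. Two meridional arcs with middle points on the same component of $\Gamma$ are translates along $\Gamma$, and so are isotopic.

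\subsection{Isotopies in the cabling torus}

\begin{lemma}\label{rotate}
A straight attaching arc of slope $y$ is isotopic to one of slope $y'$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\Gamma$ has at least four components, and $y,y'\ne r$;
\item[\rm(ii)] $r\notin\Z$, and $y,y'$ lie outside $[\lfloor r\rfloor,\lceil r\rceil]$, the value $\infty$ being allowed.
\end{itemize}
\end{lemma}

\begin{proof}
Rotate the arc about its middle point, avoiding the slope $r$ and keeping its ends on $\Gamma$. It stays embedded unless its ends meet. That requires $\Gamma$ to have two components and the slope of the arc to be a Farey neighbor of $r$. All Farey neighbors of a non-integer $r$ lie in $[\lfloor r\rfloor,\lceil r\rceil]$, so in case (ii) we rotate through the complement of this interval.
\end{proof}

Let $L\subset T$ be an essential Legendrian curve. A \emph{finger move} pushes a small arc of $L$ across $\Gamma$, creating two intersection points. The annulus between the old and new curves has one boundary-parallel dividing arc, so by (C2) the move is a stabilization. Its sign is reversed by changing the side of $L$ from which the finger issues. It is also reversed by changing the sign of the region that the finger enters.

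Call an attaching arc \emph{harmless} if it can be made disjoint from $L$ by an isotopy of the arc and negative finger moves on $L$.

\begin{lemma}\label{harmless}
Suppose that $d(W)\ge2$ and that $L$ is straight, of slope $x$. If some meridional arc is not harmless, then $\lfloor x\rfloor<r<\lceil x\rceil$, and all such arcs have their middle points on the same component of $\Gamma$.
\end{lemma}

\begin{proof}
If Lemma \ref{rotate} makes a meridional arc parallel to $L$, then a small translation makes it miss $L$. This happens when $\Gamma$ has at least four components and $r\ne x$. It also happens when $\Gamma$ has two components and $r\notin(\lfloor x\rfloor,\lceil x\rceil)$, for then $d(W)\ge2$ forces $r\notin\Z$, and $x\notin[\lfloor r\rfloor,\lceil r\rceil]$. This proves the first assertion.

It also shows that either $\Gamma$ has two components or $L$ is parallel to $\Gamma$. In both cases there are two adjacent components $\Gamma_1,\Gamma_2$ that carry the middle points of all meridional arcs meeting $L$. Let $\gamma_i$ be a meridional arc with middle point on $\Gamma_i$, and orient $\gamma_1$ and $\gamma_2$ in the same direction. Since everything is straight, $L$ always crosses these arcs from the same side.

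Each crossing lies in one half of $\gamma_i$. Push it off the end of that half by a finger move, treating the crossings nearest the ends first. Along $\gamma_i$, extended slightly at both ends, the regions have signs
\[
\delta_i,\quad-\delta_i,\quad\delta_i,\quad-\delta_i .
\]
Fingers at opposite ends of $\gamma_i$ issue from opposite sides of $L$ and enter regions of opposite sign. So all the finger moves for $\gamma_i$ have the same sign. Since $\delta_2=-\delta_1$, this sign is negative for one of the two arcs, and that arc is harmless.
\end{proof}

\subsection{Simplifying the cabling torus}

We need one hypothesis on $\cC$ and $x$.
\begin{itemize}
\item[$(\star)$] Every solid torus with convex boundary of slope in $(\lfloor x\rfloor,\lceil x\rceil)$ has a bypass on its outside along a meridional arc.
\end{itemize}

\begin{prop}\label{cable}
If $(\star)$ holds, then every nondestabilizable transversal $(p,q)$ cable $K$ of $\cC$ is isotopic to some $R(U)^+$. If in addition $\cC$ is transversally simple, then so is its $(p,q)$ cable.
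\end{prop}

\begin{proof}
Consider pairs $(W,L)$ in which $\partial W$ is convex and $L\subset\partial W$ is a Legendrian $(p,q)$ curve with $L^+\cong K$. Such pairs exist by (C1) and (C2), since negative stabilizations make the twisting nonpositive. Choose one that minimizes first $d(W)$ and then $|L\cap\Gamma|$.

A bigon between $L$ and $\Gamma$ would destabilize $L$. The destabilization would be negative, since $K$ is nondestabilizable, and this contradicts minimality. So we may take $L$ to be straight.

Suppose that $d(W)\ge2$. There is no bypass, on either side, along a harmless meridional arc. Otherwise we could move $L$ off the arc without changing $L^+$ and attach the bypass, lowering $d(W)$.

A convex meridian disc of $W$ has $d(W)$ dividing arcs, one of which is boundary-parallel. It gives a bypass inside $W$ along a meridional arc $\gamma$. This arc is not harmless, so Lemma \ref{harmless} gives $\lfloor x\rfloor<r<\lceil x\rceil$. By $(\star)$ there is a bypass outside $W$ along a meridional arc $\gamma'$, which is not harmless either. By Lemma \ref{harmless} again, $\gamma$ and $\gamma'$ are isotopic. The two bypasses then form an overtwisted disc, a contradiction.

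Hence $d(W)=1$ and $L=R(U)$. The last assertion follows from Proposition \ref{standard}.
\end{proof}

\subsection{Proof of Theorem \ref{true}}

\emph{Torus knots.} Let $\cC$ be the unknot, which is transversally simple \cite{El}, and let $|x|>1$. Suppose that $\partial W$ has slope $r\in(\lfloor x\rfloor,\lceil x\rceil)$. Then $|r|>1$, so a straight preferred longitude meets $\Gamma$ in at least four points. It bounds a disc outside $W$, and this disc gives a bypass along an arc of slope $0$. Since $0\notin[\lfloor r\rfloor,\lceil r\rceil]$, Lemma \ref{rotate} makes the arc meridional.

So $(\star)$ holds for either sign of $x$. Proposition \ref{cable} and Corollary \ref{criterion} now show that torus knots are exchange reducible.

\medskip
\emph{Further cablings.} We use two thickening results of LaFountain \cite[Theorem 1.1 and Section 3]{La}, for a solid torus $W$ representing $\cK_j$ with $j\ge1$.
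\begin{itemize}
\item[(T1)] If one of $q_1,\dots,q_j$ is negative, then $W$ lies in a standard neighborhood of a Legendrian representative.
\item[(T2)] If all of them are positive, then $W$ lies in a solid torus with convex boundary of positive slope.
\end{itemize}

Suppose that $\partial W$ has non-integer slope and that $W$ lies inside a standard neighborhood $N$. Take a convex annulus joining straight meridians of $\partial W$ and $\partial N$. Its dividing set has at least four ends on $\partial W$ and only two on $\partial N$. So there is a boundary-parallel arc at $\partial W$, and it gives the bypass required by $(\star)$.

Now let $i\ge2$, $\cC=\cK_{i-1}$ and $x=q_i/p_i$. There are three cases.
\begin{itemize}
\item Some $q_j$ with $j<i$ is negative. Then $(\star)$ follows from (T1).
\item All earlier $q_j$ are positive and $x<0$. By (T2) and (C4), a solid torus with slope in $(\lfloor x\rfloor,\lceil x\rceil)$ lies in a standard neighborhood of slope $\lceil x\rceil$. So $(\star)$ holds.
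\item All of $q_1,\dots,q_i$ are positive, so that $x>2g(\cC)$. By (C4), a solid torus of slope greater than $\lfloor x\rfloor$ would contain a Legendrian core with $\tb=\lfloor x\rfloor\ge2g(\cC)$. This violates Bennequin's inequality $\tb\le2g-1$, so $(\star)$ holds vacuously.
\end{itemize}
By Proposition \ref{cable} and induction, $\cK_h$ is transversally simple. Its mirror image satisfies the same hypothesis, so Corollary \ref{criterion} applies. \qed

\section{Cables that are not exchange reducible}\label{counter}

We use the grid conventions of \cite{OST}. Rows are oriented from $O$ to $X$, and columns from $X$ to $O$. A grid diagram determines a Legendrian knot $L$, in whose front the rows pass over the columns and the northeast and southwest corners are cusps.

Let $\mathbf z^+$ be the grid state formed by the upper right corners of the squares marked $X$. Its class in $\mathit{HFK}^-$ is an invariant of $L^+$, and is divisible by the polynomial variable if $L^+$ is a stabilization \cite[Theorem 1.3 and Corollary 1.4]{OST}. In that case $\mathbf z^+$ becomes a boundary when all the variables are set to zero. A rectangle ending at $\mathbf z^+$ has its upper left and lower right corners in $\mathbf z^+$. We obtain the following test.

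\begin{itemize}
\item[(G)] If every rectangle with its upper left and lower right corners in $\mathbf z^+$ contains a marking, then $L^+$ is nondestabilizable.
\end{itemize}

With $a,b,f,k$ as in Theorem \ref{false}, put
\[
m=kab-f=(k-1)ab+a+b .
\]
This number is coprime to $a$, $b$ and $k$, and is greater than $ab$, $ka$ and $kb$. On the $m\times m$ toroidal grid, label each square by its upper right corner $(i,j)$. Mark it
\[
X\ \text{ if }\ bi+aj\equiv0,\qquad\qquad O\ \text{ if }\ bi+aj\equiv-f\pmod m .
\]
The markings are $X_t=t(a,-b)$ and $O_t=X_t-(ka,0)$. The knot $L$ is a staircase that runs $ka$ units to the right from $O_t$ to $X_t$, and then $kb$ units down to $O_{t+k}$. For the $(2,1)$ cable of the trefoil, $m=11$.

\begin{lemma}\label{type}
$L$ is the $(k,f)$ cable of the positive $(a,b)$ torus knot.
\end{lemma}

\begin{proof}
Place the grid on a standard torus in $S^3$, with rows pushed to one side and columns to the other. The knot type does not depend on which arc of a row or column joins its two markings, so we may use the staircase. With our crossing convention, a line of direction $(a,-b)$ is the positive $(a,b)$ torus knot, with surface framing $ab$.

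In the plane, let $B$ be the set of points $P$ with $O_s\le P\le X_t$ in both coordinates, for some $s,t\in\Z$. This is the strip between two staircases. We claim that its quotient by the translation $m(a,-b)$ embeds in the torus.

If it does not, then $B$ meets $B+w$ for some $w\in m\Z^2$ with $bw_1+aw_2=lm$ and $l\ge1$. Then for some $s,t$ the vector $X_t-O_s-w=(i,j)$ has nonnegative integer entries, and
\[
bi+aj=kab-lm=f-(l-1)m .
\]
For $l\ge2$ the right side is negative. For $l=1$ the equation reads $b(i+1)+a(j+1)=ab$, which forces $a\mid i+1$ and makes the left side too large. This proves the claim.

The diagram therefore lies in an embedded annulus of direction $(a,-b)$. There it is a closed $k$--braid, in which each of the $m$ rows carries one strand over the other $k-1$, with negative crossings. This is the closure of $(\sigma_1\cdots\sigma_{k-1})^{-m}$. So $L$ is the $(k,kab-m)$ cable, and $kab-m=f$.
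\end{proof}

\begin{lemma}\label{stuck}
$L^+$ is nondestabilizable, and its self-linking number is not maximal.
\end{lemma}

\begin{proof}
The state $\mathbf z^+$ is the lattice $bi+aj\equiv0$, and translation by this lattice preserves the diagram. So it suffices to apply (G) to the rectangles $[0,u]\times[-v,0]$ with $u,v\ge1$ and $bu\equiv av\pmod m$.

The squares $(1,1-b)$ and $(u+1-a,\,1-v)$ are both marked $O$. The first lies in the rectangle if $v\ge b$, and the second if $u\ge a$. If $u<a$ and $v<b$, then $|bu-av|<ab<m$. This gives $bu=av$ and hence $a\mid u$, which is impossible. By (G), $L^+$ is nondestabilizable.

In the planar diagram, $ka$ rows point left and $kb$ columns point up. Give weight $1$ to the rows pointing right and the columns pointing down, and weight $-1$ to the others. The mean of the two weights at a corner is $1$ at a downward cusp, $-1$ at an upward cusp, and $0$ at a smooth corner. The rotation number is half the sum of these means, so
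\[
\rot(L)=\tfrac12\bigl((m-2ka)+(m-2kb)\bigr)=(k-1)f>0 .
\]
Cables of torus knots are invertible, so $-L$ has the same oriented knot type as $L$. Its push-off has self-linking number $\tb(L)+\rot(L)>\slk(L^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
Represent $L^+$ by a closed braid, and apply any sequence of braid isotopies, exchange moves and destabilizations. By Lemma \ref{stuck} no negative destabilization can occur. So the self-linking number keeps its non-maximal value.

The generalized Jones conjecture, proved in \cite{DP,LM}, compares a closed braid of minimum index $n_0$ and exponent sum $e_0$ with any other closed braid of the same knot type. It states that $|e-e_0|\le n-n_0$. In particular $e-n\le e_0-n_0$, so every braid of minimum index has maximal self-linking number. Our sequence therefore never reaches one.
\end{proof}

\end{document}
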